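\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Time Asymptotics for Critical Fragmentation: a Short Proof]
{A Short Proof of the Time Asymptotics for Critical Fragmentation and
Growth-Fragmentation Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doumic and Escobedo determined the pointwise long-time behaviour of the
fragmentation equation with constant division rate. We give a short,
self-contained proof of their three asymptotic formulas. Where a tail of the
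initial data dominates, the formula follows from a comparison principle. In the
central region, one triangle inequality treats all fragmentation kernels at
once, including those that had been left open. The error there improves to
$\Oh(1/t)$ for lattice kernels and for kernels with an absolutely continuous
part. Some error bounds in the original statements are too strong; we correct
them and give counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

Populations of cells or polymers that grow and split are commonly modelled by
the equation
\[
\partial_t n+\partial_x\big(\tau(x)n\big)+B(x)n
=\int_x^\infty \frac1y\,k_0\Big(\frac xy\Big)B(y)\,n(t,y)\,dy .
\]
Here $\tau$ is the growth speed, $B$ the division rate, and the measure $k_0$
gives the relative sizes of the fragments. A steady profile exists when growth
prevails for small sizes and division for large ones \cite{M}. We consider the
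critical case $B=1$, $\tau(x)=\tau_0x$, in which neither prevails. Writing
$n(t,x)=e^{-\tau_0t}u(t,xe^{-\tau_0t})$ removes the growth term and leaves
\begin{equation}\label{eq:frag}
\partial_tu(t,x)+u(t,x)=\int_{(0,1]}u\Big(t,\frac xz\Big)\frac{k_0(dz)}z,
\qquad u(0,\cdot)=u_0 .
\end{equation}
The works closest to ours are the following.

\begin{itemize}
\item Doumic and Escobedo \cite[Theorems 2.1--2.3]{DE} found the behaviour of
$u(t,x)$ as $t\to\infty$ from its expression as an inverse Mellin transform. In
the outer regions they continue the transform of $u_0$ meromorphically and
compute residues. In the central region they use a saddle point, with separate
arguments for three classes of kernels and three auxiliary cut-off parameters.
For a kernel with one atom, Doumic and van Brunt \cite{DvB} wrote $u$ as a
series and studied its oscillations, taking the asymptotic formula from
\cite{DE}.

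\item Bertoin \cite{B} proved a law of large numbers and a central limit
theorem for the underlying random process. Local estimates, in integrated form
and without rates, were derived by Bertoin and Rouault \cite{BR} from results
on branching random walks, and, for a related class of equations, by Bertoin
and Watson \cite{BW} from exponential tilting and the local limit theorem. On
this route the analysis is left to the theorem that is quoted. The usual proofs
of local limit theorems treat lattice and non-lattice laws separately, and the
latter need a smoothing step that removes the high frequencies \cite{S}.
\end{itemize}

Our aim is to prove the formulas of \cite{DE} with no contour deformation, no
smoothing and no appeal to a limit theorem. Two observations suffice. The first
is that \eqref{eq:frag} preserves inequalities and acts explicitly on powers of
$x$. This settles the outer regions in a few lines.

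The second concerns the central region. Along the line of integration the
integrand is damped by a factor $e^{-tg(v)}$, and the difficulty is that $g$
may return to zero, or close to zero, in a way that depends on the arithmetic
of $k_0$. There is no need to locate these returns. Since $\sqrt g$ satisfies
the triangle inequality, the quadratic growth of $g$ at the origin bounds
$e^{-tg}$ by a Gaussian on \emph{every} short interval. We cut the line into
intervals of one fixed length and add up.

The Mellin representation and the choice of the saddle point are taken from
\cite{DE}, and the expansion at a saddle point is classical \cite{D}. The
representation of the solution by a positive measure appears in
\cite{BW,DvB}. The subadditivity of $\sqrt g$ is a standard property of
negative definite functions \cite{BF}. Estimating a characteristic function on
short intervals where its modulus is nearly one is an idea that goes back to
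Esseen \cite{E}; Dolgopyat and Fernando \cite{DF} analyse such near-resonances
in detail for laws with finitely many atoms. Our contribution is to combine
these ingredients into one argument valid for every kernel. Everything we use
from them is proved below.

\section{Assumptions and Main Results}

\subsection{The kernel, the initial data and their Mellin transforms}

The kernel $k_0$ is a finite nonnegative measure on $(0,1]$ with
$\int z\,k_0(dz)=1<\int k_0(dz)$, and $0\le u_0\in L^1((1+x)dx)$. We set
\[
K(s)=\int_{(0,1]}z^{s-1}k_0(dz),\qquad U_0(s)=\int_0^\infty x^{s-1}u_0(x)\,dx .
\]
Let $\Rea s>p_1$ and $p_0<\Rea s<q_0$ be the largest open strips in which these
integrals converge absolutely. Then $p_0,p_1\le1$ and $q_0\ge2$. Since $k_0$
charges $(0,1)$, we have $K'<0$, $K''>0$ and $K'''<0$ on $(p_1,\infty)$.

We assume throughout that $u_0\in W^{2,1}_{\rm loc}(0,\infty)$ and
\begin{equation}\label{hyp:reg}
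\int_0^\infty\big(|u_0|+x|u_0'|+x^2|u_0''|\big)x^{s-1}dx<\infty
\qquad\text{for all }s\in(p_0,q_0).
\end{equation}
In the outer regions we also need one of the conditions
\begin{align}
|u_0(x)-a_0x^{-q_0}|&\le Cx^{-r}\quad\text{for }x\ge1,
&&\text{with }a_0>0,\ r>q_0,\label{hyp:infty}\\
|u_0(x)-b_0x^{-p_0}|&\le Cx^{-\rho}\quad\text{for }x\le1,
&&\text{with }b_0>0,\ \rho<p_0.\label{hyp:zero}
\end{align}
All of these are among the hypotheses of \cite{DE}. The expansions of $u_0'$
and $u_0''$ assumed there are not needed.

For $\Rea s>p_1$, Equation~\eqref{eq:frag} has the particular solution
\[
h_s(t,x)=x^{-s}e^{(K(s)-1)t}=e^{\phi(s)-t},\qquad \phi(s)=tK(s)-s\log x .
\]
For $t>0$ the function $\phi$ is strictly convex on $(p_1,\infty)$. Its
critical point $s_+=s_+(t,x)$, when there is one, is given by
\begin{equation}\label{def:splus}
tK'(s_+)=\log x .
\end{equation}

Finally, we introduce the set of resonant frequencies
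\[
Q=\{v\in\R:\ z^{iv}=1\text{ for $k_0$-almost every }z\}.
\]
Following \cite{DE}, we say that \emph{Condition H} holds if the restriction of
$k_0$ to $(0,1)$ consists of atoms at the points $\theta^n$, $n\in N$, where
$\theta\in(0,1)$ and $N$ is a set of positive integers with greatest common
divisor $1$. In that case $Q=v_*\Z$ with $v_*=2\pi/\log\theta$. Otherwise
$Q=\{0\}$ (see the appendix).

\subsection{Asymptotic formulas}

We begin with the regions governed by the tails of $u_0$.

\begin{theorem}\label{th1}
Assume \eqref{hyp:infty}. Then, uniformly for $t\ge0$ and $x\ge1$,
\[
u(t,x)=a_0x^{-q_0}e^{(K(q_0)-1)t}
\Big(1+\Oh\big(x^{q_0-r}e^{(K(r)-K(q_0))t}\big)\Big).
\]
\end{theorem}

\begin{theorem}\label{th2}
{\rm(i)} Assume \eqref{hyp:zero}. Uniformly in the region $s_+<p_0$, with
$\nu=\max(s_+,\rho)$,
\[
u(t,x)=b_0x^{-p_0}e^{(K(p_0)-1)t}
\Big(1+\Oh\big(e^{-\frac t2K''(p_0)(p_0-\nu)^2}\big)\Big).
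\]
{\rm(ii)} Assume \eqref{hyp:infty}. Uniformly in the region $s_+>q_0$, with
$\nu=\min(s_+,r)$,
\[
u(t,x)=a_0x^{-q_0}e^{(K(q_0)-1)t}
\Big(1+\Oh\big(e^{-\frac t2K''(\nu)(\nu-q_0)^2}\big)\Big).
\]
\end{theorem}

The principal result describes the central region.

\begin{theorem}\label{th3}
Let $\max(p_0,p_1)<a<b<q_0$. For every kernel $k_0$,
\begin{equation}\label{eq:main}
u(t,x)=\frac{x^{-s_+}e^{(K(s_+)-1)t}}{\sqrt{2\pi tK''(s_+)}}
\bigg(\sum_{q\in Q}U_0(s_++iq)\,x^{-iq}+\E(t,x)\bigg),
\end{equation}
where $\E(t,x)\to0$ as $t\to\infty$, uniformly for $s_+(t,x)\in[a,b]$.
Moreover, with the same uniformity:
\begin{itemize}
\item[(a)] If Condition H fails, the sum reduces to $U_0(s_+)$. If $k_0$ has a
nonzero absolutely continuous part, then $\E=\Oh(1/t)$.
\item[(b)] If Condition H holds, the sum is
$\sum_{k\in\Z}U_0(s_++ikv_*)e^{-2i\pi k\log x/\log\theta}$, and
$\E=\Oh(1/t)$.
\end{itemize}
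\end{theorem}

An explicit bound on $\E$, valid for every kernel, is given in
\eqref{eq:error} below.

\begin{remark}[Relation to the original statements]\label{rem:compare}
The leading terms are those of \cite{DE}. Theorem~\ref{th1} is slightly sharper
than its counterpart. Theorem~\ref{th3} includes the kernels left open in
\cite{DE}: singular ones with a continuous part, and discrete ones whose atoms
accumulate at $1$. The bound $\Oh(1/t)$ implies the error bounds stated there
(Section~\ref{sec:recover}).

In two places our error bounds are weaker than those stated in \cite{DE}. For
discrete kernels without Condition H, \cite[Theorem 2.3(a)]{DE} implies that
$\E$ decays like a power of $t$. Also, \cite[Theorem 2.2]{DE} has $s_+$ in place
of $\nu$ in the two squares, and $K''(q_0)$ in place of $K''(\nu)$. The next
proposition shows that these stronger bounds are false.
\end{remark}

\begin{proposition}\label{prop}
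Under the hypotheses of \cite{DE}:
\begin{itemize}
\item[(a)] For every positive function $\zeta(t)\to0$ there are initial data
and a kernel with two atoms, not satisfying Condition H, for which $\E$ is not
$\Oh(\zeta(t))$ along the curve $s_+=2$.
\item[(b)] Both parts of Theorem~\ref{th2} become false if $\nu$ is replaced by
$s_+$. Part {\rm(ii)} becomes false if $K''(\nu)$ is replaced by $K''(q_0)$,
even for $q_0<s_+<r$.
\end{itemize}
\end{proposition}

Section~\ref{sec:explicit} solves the equation and Section~\ref{sec:proofs}
proves the three theorems. Section~\ref{sec:remarks}, on which these proofs do
not depend, contains the comparison with \cite{DE} and the proof of
Proposition~\ref{prop}.

\section{Explicit solution of Equation~(\ref{eq:frag})}\label{sec:explicit}

The right-hand side of \eqref{eq:frag} is a bounded operator on
$L^1((1+x)dx)$, of norm at most $K(1)$. The unique solution in this space is
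therefore given by the exponential series. That is, $u(t,\cdot)=S_tu_0$, where
\[
S_tf(x)=\int_{(0,1]}f\Big(\frac xz\Big)\pi_t(dz),\qquad
\pi_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\big(z^{-1}k_0\big)^{*n},
\]
and $*$ is multiplicative convolution. We use this formula for every $f$ for
which the integral converges absolutely. The measure $\pi_t$ is nonnegative,
and $\int z^s\pi_t(dz)=e^{(K(s)-1)t}$ for $\Rea s>p_1$. Hence $S_t$ maps
$x^{-s}$ to $h_s(t,\cdot)$, and for real $\nu>p_1$ we have the comparison
principle
\begin{equation}\label{eq:comparison}
|f(x)|\le Cx^{-\nu}\ \text{ for all }x>0
\quad\Longrightarrow\quad |S_tf|\le C\,h_\nu(t,\cdot).
\end{equation}

\begin{lemma}\label{lem:mellin}
Uniformly for $s$ in a compact subset of $(p_0,q_0)$, $x>0$ and $v\in\R$,
\begin{equation}\label{eq:decay}
|u_0(x)|\le Cx^{-s},\qquad |U_0^{(n)}(s+iv)|\le\frac C{1+v^2}\quad(n=0,1,2).
\end{equation}
If also $s>p_1$, then
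\begin{equation}\label{eq:inverse}
u(t,x)=\frac1{2\pi}\int_\R U_0(s+iv)\,h_{s+iv}(t,x)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp:reg}, the function $f(y)=e^{sy}u_0(e^y)$ is bounded in
$W^{2,1}(\R)$, and hence in $L^\infty(\R)$, locally uniformly in $s$. This is
the first bound. Since $U_0(s+iv)=\int f(y)e^{ivy}dy$, we have
$(1+v^2)|U_0(s+iv)|\le\|f-f''\|_{L^1}$. Cauchy's inequalities in a slightly
wider strip give the bounds for $n=1,2$. Fourier inversion reads
$u_0(x)=\frac1{2\pi}\int U_0(s+iv)x^{-s-iv}dv$, and \eqref{eq:inverse} follows
on applying $S_t$ and Fubini's theorem.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Behaviour in the outer regions}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Assume \eqref{hyp:infty}. For $x\le1$, \eqref{eq:decay} gives
$u_0(x)\le Cx^{-3/2}\le Cx^{-q_0}$. So for all $x>0$ and $\nu\in[q_0,r]$,
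\[
|u_0(x)-a_0x^{-q_0}|\le C\min(x^{-q_0},x^{-r})\le Cx^{-\nu}.
\]
By \eqref{eq:comparison}, $|u-a_0h_{q_0}|\le Ch_\nu$. In other words,
\begin{equation}\label{eq:outer}
u=a_0h_{q_0}\big(1+\Oh(e^{\phi(\nu)-\phi(q_0)})\big),
\end{equation}
uniformly in $t$, $x$ and $\nu$. The choice $\nu=r$ is Theorem~\ref{th1}. If
$s_+>q_0$, choose $\nu=\min(s_+,r)$. Then $\phi'(\nu)\le0$ and
$\phi''\ge tK''(\nu)$ on $[q_0,\nu]$, so that
$\phi(q_0)-\phi(\nu)\ge\frac t2K''(\nu)(\nu-q_0)^2$. This proves
Theorem~\ref{th2}(ii).

Now assume \eqref{hyp:zero} and $s_+<p_0$, and let $\nu=\max(s_+,\rho)>p_1$.
For $x\ge1$ we have $u_0(x)\le Cx^{-3/2}\le Cx^{-p_0}$. Thus
$|u_0-b_0x^{-p_0}|\le C\min(x^{-p_0},x^{-\rho})\le Cx^{-\nu}$ for all $x>0$,
and $|u-b_0h_{p_0}|\le Ch_\nu$. Since $\phi'(\nu)\ge0$ and
$\phi''\ge tK''(p_0)$ on $[\nu,p_0]$, we get
$\phi(p_0)-\phi(\nu)\ge\frac t2K''(p_0)(p_0-\nu)^2$, which proves (i).
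\end{proof}

\subsection{Behaviour in the central region}

Let $t\ge1$ and $s=s_+(t,x)\in[a,b]$. All constants in this subsection depend
only on $k_0$, $u_0$, $a$ and $b$. By \eqref{def:splus} and \eqref{eq:inverse},
\begin{equation}\label{eq:saddle}
\frac{u(t,x)}{h_s(t,x)}=\frac1{2\pi}\int_\R U_0(s+iv)\,e^{t\psi_s(v)}dv,
\qquad \psi_s(v)=K(s+iv)-K(s)-ivK'(s).
\end{equation}
Since $|K^{(n)}(s+iv)|\le|K^{(n)}(a)|$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\psi_s(v)=-\tfrac12K''(s)v^2+R_s(v),\qquad
R_s(v)=-\tfrac i6K'''(s)v^3+\Oh(v^4).
\end{equation}
Put $c=K''(b)/4$, so that $K''(s)/2\ge2c$. Fix $\eta>0$ so small that
\begin{equation}\label{def:eta}
|R_s(v)|\le cv^2\qquad\text{for }|v|\le\eta,\ s\in[a,b],
\end{equation}
and such that $Q\subset\eta\Z$. This is possible because $Q$ is $\{0\}$ or
$v_*\Z$. Define
\[
g(v)=-\Rea\psi_b(v)=\frac12\int_{(0,1]}|1-z^{iv}|^2z^{b-1}k_0(dz).
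\]
The function $g$ is continuous and vanishes exactly on $Q$. By
\eqref{eq:taylor} and \eqref{def:eta}, $g(v)\ge cv^2$ for $|v|\le\eta$. Since
$z^{s-1}\ge z^{b-1}$, we have $|e^{t\psi_s}|\le e^{-tg}$ for all $s\in[a,b]$.

\begin{lemma}\label{lem:key}
If $I$ is any closed interval of length $\eta$ and $m=\min_Ig$, then
\[
\int_Ie^{-tg(v)}dv\le\sqrt{\frac{8\pi}{ct}}\;e^{-tm/2}.
\]
\end{lemma}

\begin{proof}
Let $w\in I$ satisfy $g(w)=m$. Because
$|1-z^{i(v-w)}|\le|1-z^{iv}|+|1-z^{iw}|$, for $v\in I$ we have
\[
c(v-w)^2\le g(v-w)\le2g(v)+2g(w)\le4g(v).
\]
Therefore $g(v)\ge m/2+c(v-w)^2/8$ on $I$, and it remains to integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For $j\in\Z$, set
\[
I_j=\big[j\eta-\tfrac\eta2,\,j\eta+\tfrac\eta2\big],\qquad m_j=\min_{I_j}g,\qquad
T_j=\int_{I_j}U_0(s+iv)\,e^{t\psi_s(v)}dv .
\]
If $j\eta\notin Q$, then $I_j$ does not meet $Q$, so $m_j>0$. By
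\eqref{eq:decay} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:nonres}
|T_j|\le\frac C{\sqrt t}\,\frac{e^{-tm_j/2}}{1+j^2}.
\end{equation}

If $q=j\eta\in Q$, then $K(\cdot+iq)=K$, and \eqref{def:splus} gives
\[
T_j=x^{-iq}\int_{-\eta/2}^{\eta/2}F(v)\,e^{t\psi_s(v)}dv,\qquad
F(v)=U_0(s+iq+iv).
\]
On this interval $F$, $F'$ and $F''$ are $\Oh(1/(1+j^2))$. From
\eqref{eq:taylor}, \eqref{def:eta} and the inequality
$|e^\xi-1-\xi|\le|\xi|^2e^{|\xi|}$ with $\xi=tR_s(v)$, we obtain
\begin{align*}
F(v)e^{t\psi_s(v)}
={}&e^{-tK''(s)v^2/2}\Big(F(0)+F'(0)v-\tfrac{it}6K'''(s)F(0)v^3\Big)\\
&+\Oh\Big(\frac{v^2+tv^4+t^2v^6}{1+j^2}\,e^{-ctv^2}\Big).
\end{align*}
The odd terms have integral zero. The remainder has integral
$\Oh(t^{-3/2}/(1+j^2))$, and extending the integral of the first term to $\R$
costs no more. Hence
\begin{equation}\label{eq:res}
T_j=\sqrt{\frac{2\pi}{tK''(s)}}\;U_0(s+iq)\,x^{-iq}
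+\Oh\Big(\frac{t^{-3/2}}{1+j^2}\Big).
\end{equation}

Summing \eqref{eq:nonres} and \eqref{eq:res} over $j$ in \eqref{eq:saddle}
gives \eqref{eq:main}, with
\begin{equation}\label{eq:error}
|\E(t,x)|\le C\Big(\frac1t+\Delta(t)\Big),\qquad
\Delta(t)=\sum_{j:\ j\eta\notin Q}\frac{e^{-tm_j/2}}{1+j^2}.
\end{equation}
Every $m_j$ in this sum is positive, so $\Delta(t)\to0$ by dominated
convergence.

For the rates it suffices that these $m_j$ be bounded away from zero, since
$\Delta$ then decays exponentially. Under Condition H, $g$ has the period
$v_*\in\eta\Z$, so the $m_j$ take finitely many values. If $k_0$ has a nonzero
absolutely continuous part $\ell(z)dz$, then by the Riemann--Lebesgue lemma
\[
g(v)\ge\int_0^1\big(1-\cos(v\log z)\big)z^{b-1}\ell(z)\,dz
\longrightarrow\int_0^1z^{b-1}\ell(z)\,dz>0\qquad(|v|\to\infty),
\]
so $\liminf_{|j|\to\infty}m_j>0$. This proves (a) and (b).
\end{proof}

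\section{Further remarks on the error terms}\label{sec:remarks}

\subsection{Recovering the original form of Theorem~\ref{th3}}
\label{sec:recover}

The constants in \cite[Theorem 2.3]{DE} involve $K''(p_0)$ and $K''(q_0)$, so
that statement presupposes that $p_0,q_0$ are finite and $p_0\ge p_1$. Its
range $p_0+\delta<s_+<q_0-\delta$ is then covered by Theorem~\ref{th3}.

The margin $\delta$ is missing from the range displayed in its part (b), but it
appears in the constants and in the proof, and it is necessary. Indeed, for
\begin{equation}\label{eq:example}
u_0(x)=(1+x)^{-3},\qquad U_0(s)=\tfrac12\Gamma(s)\Gamma(3-s),\qquad
(p_0,q_0)=(0,3),
\end{equation}
we have $u\le h_s$ for all $s\in(0,3)$ by \eqref{eq:comparison}, while the sum
in \eqref{eq:main} tends to infinity as $s_+\to3$.

In \cite{DE} the error is expressed through an arbitrary function $\ep(t)\to0$
with $t\ep^2\to\infty$. Besides terms that are exponentially small in
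$t\ep^2$, part (a) adds to $U_0(s_+)$ a remainder $\omega_\delta$ subject to
\begin{equation}\label{eq:omega}
|\omega_\delta|\le C\Big(\ep\log R+\int_R^\infty z^{q_0-\delta-1}u_0\,dz
+\int_0^{1/R}z^{p_0+\delta-1}u_0\,dz\Big),
\end{equation}
where $R\to\infty$ and $\ep\log R\to0$. Part (b) adds to $u/h_{s_+}$ a
remainder $S_\delta$, subject to the same bound multiplied by a factor
$L\to\infty$. Whenever $\E=\Oh(\ep)$, these statements follow from
\eqref{eq:main}: take $\omega_\delta=\E$ or
$S_\delta=\E/\sqrt{2\pi tK''(s_+)}$, and set the other remainders equal to
zero.

As $1/t=o(\ep)$, this covers every admissible $\ep$ when $k_0$ has an
absolutely continuous part or satisfies Condition H. For any other kernel,
\eqref{eq:error} covers every admissible $\ep\ge\Delta$, and all admissible
$\ep$ if $\Delta=\Oh(t^{-1/2})$.

Some such restriction cannot be avoided. With $\ep=t^{-1/3}$ and $R=1/\ep$, the
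integrals in \eqref{eq:omega} are $\Oh(R^{-\delta/2})$, and one would get
$\E=\Oh(t^{-\beta})$ for some $\beta>0$, contrary to
Proposition~\ref{prop}(a). The discrepancy comes from \cite[Lemma 5.3]{DE},
which asserts that $\inf_{|v|\ge\ep}g(v)>0$ for discrete kernels without
Condition H. For a discrete kernel $g$ is almost periodic, so this infimum is
zero. The dependence of local limit rates on Diophantine properties of the
atoms is well known; see \cite{Br,DF}.

\subsection{Proof of Proposition~\ref{prop}}

\begin{proof}[Proof of part {\rm(a)}]
Take $u_0$ as in \eqref{eq:example}, so that $U_0$ has no zeros, and let
\[
k_0=\tfrac12\big(e\,\delta_{e^{-1}}+e^\alpha\delta_{e^{-\alpha}}\big),
\qquad\alpha\in[2,3].
\]
Condition H holds exactly when $\alpha$ is rational. Let $D(t,\alpha)$ be the
value of $\sqrt{2\pi tK''(2)}\,x^2u(t,x)-U_0(2)$ at $x=e^{tK'(2)}$. It is
continuous in $\alpha$, by \eqref{eq:saddle} and dominated convergence. Hence
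the sets
\[
A_n=\{\alpha\in[2,3]:\ |D(t,\alpha)|\le n\zeta(t)\text{ for all }t\ge n\},
\qquad n\ge1,
\]
are closed. For rational $\alpha$, Theorem~\ref{th3}(b) gives
\[
D(t,\alpha)=\sum_{k\ne0}U_0(2+ikv_*)\,e^{-ikv_*K'(2)t}+\Oh(1/t).
\]
The series is a nonzero periodic function of $t$, so $D(t,\alpha)\not\to0$.
Thus $A_n$ contains no rational number and is nowhere dense. By Baire's theorem
some irrational $\alpha$ lies in none of the $A_n$. For this $\alpha$, $\E=D$
is not $\Oh(\zeta)$.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Take $k_0=\frac83\mathbf 1_{[1/2,1]}dz$, so that $p_1=-\infty$, and for
$0<\lambda<1/2$ let
\[
u_0(x)=(1+x^\lambda)^{-3/\lambda}=x^{-3}(1+x^{-\lambda})^{-3/\lambda}.
\]
Here $p_0=0$, $q_0=3$, $a_0=b_0=1$, $\rho=-\lambda$ and $r=3+\lambda$. The
binomial expansions of $u_0$ at $0$ and $\infty$ may be differentiated term by
term, so the hypotheses of \cite{DE} on $u_0'$ and $u_0''$ hold as well. We
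have $(1+y)^{-3/\lambda}=1-3y/\lambda+\Oh(y^2)$ uniformly for $y>0$, and
\eqref{eq:comparison} yields
\[
u=h_0-\tfrac3\lambda h_{-\lambda}+\Oh(h_{-2\lambda}),\qquad
u=h_3-\tfrac3\lambda h_{3+\lambda}+\Oh(h_{3+2\lambda}).
\]
On the curve $s_+=-1$ we have $h_{-2\lambda}=o(h_{-\lambda})$, and on the curve
$s_+=4$ we have $h_{3+2\lambda}=o(h_{3+\lambda})$. As $t\to\infty$ along these
two curves, respectively,
\[
1-\frac u{h_0}\sim\frac3\lambda e^{\phi(-\lambda)-\phi(0)}
\ge e^{-\lambda t|K'(-1)|},\qquad
1-\frac u{h_3}\sim\frac3\lambda e^{\phi(3+\lambda)-\phi(3)}
\ge e^{-\lambda t|K'(3)|}.
\]
With $s_+$ in place of $\nu$, Theorem~\ref{th2} would give exponential decay
rates independent of $\lambda$. This is impossible for small $\lambda$.

Finally, fix $s\in(3,3+\lambda)$. The positive function $x^{-3}-u_0$ satisfies
\eqref{hyp:reg} on the interval $(3,3+\lambda)$, and the proof of
Theorem~\ref{th3} uses no other property of the data. Along the curve $s_+=s$
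we therefore have
\[
1-\frac u{h_3}\sim\frac C{\sqrt t}\,e^{\phi(s)-\phi(3)}
=\frac C{\sqrt t}\exp\Big(-t\int_3^s(\sigma-3)K''(\sigma)\,d\sigma\Big)
\]
with $C>0$. The last integral is strictly less than $\frac12K''(3)(s-3)^2$, so
$K''(\nu)$ cannot be replaced by $K''(q_0)$.
\end{proof}

\section*{Appendix: Condition H and the set $Q$}

If $Q$ contains some $v\ne0$, then $k_0$ is carried by the nonnegative integer
powers of $e^{-2\pi/|v|}$. Let $d$ be the greatest common divisor of the
positive exponents that carry mass. Then Condition H holds with
$\theta=e^{-2\pi d/|v|}$. Conversely, under Condition H, a number $v$ belongs
to $Q$ if and only if $nv\log\theta\in2\pi\Z$ for all $n\in N$. By B\'ezout's
identity this is equivalent to $v\log\theta\in2\pi\Z$, that is, to
$v\in v_*\Z$.

\end{document}
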